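\documentclass{amsart}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\Val}{\mathcal{N}}
\DeclareMathOperator{\nrm}{nrm}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\Mat}{Mat}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{problem}{Open Problem}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Euclidean Algorithms in Non-Commutative Orders]{Euclidean Algorithms in Non-Commutative Orders: Class Numbers, Hyperbolic Space and Zaremba's Problem}
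\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, unconditionally, that an order in a non-commutative division algebra of finite dimension over $\QQ$, other than a totally definite quaternion algebra, is Euclidean if and only if it is maximal and has class number $1$. We find its smallest Euclidean function, and we decide when a maximal order admits Sheydvasser's twisted Euclidean algorithm for an involution of the second kind. On the geometric side, we show that there are only finitely many Clifford-Euclidean orders, whatever Euclidean function is allowed, and that they occur for hyperbolic $n$-space exactly when $n \leq 11$. Finally, we prove an analog of Zaremba's conjecture for the twisted algorithm over definite, rational quaternion orders.
\end{abstract}

\maketitle

\section{Introduction:}

A Euclidean ring is principal, and the basic question of the subject is when the converse holds. For rings of integers with infinitely many units, Weinberger \cite{We} deduced the converse from the generalized Riemann hypothesis. Under the same hypothesis, Lenstra \cite{Le} found the smallest Euclidean function. For non-commutative orders, the known results have concerned small cases or have assumed that the center is Euclidean already. Sheydvasser \cite{S20} extended the question to rings with involution, answered it for definite, rational quaternion algebras, and asked what other examples there are. We shall treat the ordinary and twisted questions together, in every degree. We first fix the terminology.

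Let $A$ be a division algebra of finite dimension over $\QQ$, with center $E$, degree $d \geq 2$ and reduced norm $\nrm$. We say that $A$ satisfies the \emph{Eichler condition} if it is not a totally definite quaternion algebra. There are two settings.
\begin{enumerate}
\item In the \emph{untwisted} setting, $K = E$ and $J = A$.
\item In the \emph{twisted} setting, $A$ has an involution $\sigma$ that is non-trivial on $E$, $K \subset E$ is its fixed field, and $J = \{x \in A \mid \sigma(x) = x\}$. All orders are then assumed to be closed under $\sigma$.
\end{enumerate}
In both settings $\nrm(J) \subset K$. A division algebra over a number field with an involution of the first kind has degree at most $2$, so the twisted setting covers every involution when $d \geq 3$.

\begin{definition}[See \cite{S20}]\label{def}
Let $\OO$ be an order of $A$ and let $\Lambda = \OO \cap J$. A \emph{stathm} is a map $\Phi$ from $\OO$ to a well-ordered set with the following property: if $a,b \in \OO$, $b \neq 0$ and $b^{-1}a \in J$, then $\Phi(a - bq) < \Phi(b)$ for some $q \in \Lambda$. An order with a stathm is called \emph{Euclidean} in the untwisted setting and \emph{$\sigma$-Euclidean} in the twisted one.
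\end{definition}

Write $\oo$ for the ring of integers of $K$ and $v_\pp$ for the valuation at a prime $\pp$. Call $t \in K^\times$ \emph{positive} if $t > 0$ at every real place of $K$ below a real place of $E$ where $A$ ramifies. Reduced norms of non-zero elements of $J$ are positive. Let $C$ be the group of fractional ideals of $K$ modulo those with a positive generator.

\subsection{Class Number 1 Is Enough:}

Our main results are the next two theorems. They use no unproved hypothesis.

\begin{theorem}\label{Main}
Suppose that $A$ satisfies the Eichler condition. An order $\OO$ of $A$ is Euclidean if and only if it is maximal and has class number $1$. In that case the smallest stathm with values in $\NN = \{0,1,\dots\}$ is given by $\Phi(0) = 0$ and
\[
\Phi(b) = 1 + \sum_\pp w_\pp \, v_\pp(\nrm(b)) \qquad (b \neq 0).
\]
Here $w_\pp = 2$ if $A_\pp$ is a division algebra and the positive units of $\oo$ do not surject onto $(\oo/\pp)^\times$, and $w_\pp = 1$ otherwise.
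\end{theorem}

Only finitely many maximal orders of totally definite quaternion algebras have class number $1$ \cite{KV}. So ``principal'' and ``Euclidean'' agree for all but finitely many orders in non-commutative division algebras. The closest earlier results are due to Eichler \cite{Ei}, who assumed a norm-Euclidean center, and to Cerri, Chaubert and Lezowski \cite{CCL14}, who treated totally indefinite quaternion algebras with Euclidean center. Like them, we divide by prescribing the reduced norm of the remainder. We remove the assumption on the center by making that reduced norm a unit or a prime.

The twisted setting has one local obstruction. At a prime $\pp$ of $K$ that ramifies in $E$, a maximal order is the endomorphism ring of a Hermitian lattice. The Gram matrix of this lattice is the $i$-th power of a uniformizer of $E_\pp$ times an invertible integral matrix. We call $\pp$ \emph{skew} for the order if $i$ is odd; see Section \ref{Denominators}.

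\begin{theorem}\label{Twisted}
In the twisted setting, suppose that $A$ satisfies the Eichler condition, and let $\OO$ be a maximal order closed under $\sigma$. Then $\OO$ is $\sigma$-Euclidean if and only if $C$ is trivial and no prime is skew for $\OO$.
\end{theorem}

The class group of $E$ plays no part. We thereby get $\sigma$-Euclidean orders over every quadratic field, with arbitrarily large class number (Corollary \ref{Odd}). This answers the first question in Open Problem 1 of \cite{S20}.

We also determine when $|N_{K/\QQ}(\nrm(b))|$ is a stathm, that is, when $\OO$ is \emph{norm-Euclidean} (Theorem \ref{NormCriterion}). Eichler asked whether this forces the center to be norm-Euclidean, and a counter-example was found in \cite{CCL14}. In fact it forces nothing beyond the obvious.

\begin{theorem}\label{Centers}
A number field has class number $1$ if and only if it is the center of a non-commutative division algebra with a norm-Euclidean maximal order.
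\end{theorem}

\subsection{Hyperbolic Space in Every Dimension:}

The definite algebras over $\QQ$ behave in the opposite way. Their natural generalization is the following. Let $V = \QQ \oplus W$ carry a positive definite quadratic form $Q(s + w) = s^2 + Q(w)$, and embed $V$ in the Clifford algebra generated by $W$ with $w^2 = -Q(w)$. Elements of $V$ are called \emph{vectors}. An order $\OO$ of this algebra gives a lattice $L = \OO \cap V$ and a group of M\"obius transformations of $\HH^n$, where $n = \dim V + 1$. Following \cite{DHIL}, we call $\OO$ \emph{Clifford-Euclidean} if it has a stathm in the sense of Definition \ref{def}, where now $J = V$, $\Lambda = L$, and $b$ is required to be a product of vectors.

For $n = 4$ these are the $\ddagger$-Euclidean orders of \cite{S20}: the algebra is a definite quaternion algebra, and $V$ is the fixed space of an orthogonal involution $\ddagger$. Whether there are infinitely many Clifford-Euclidean orders was left open in \cite[\S 16.1]{DHIL} and \cite[Remark 2.7]{BDHP}.

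\begin{theorem}\label{Clifford}
The order $\OO$ is Clifford-Euclidean if and only if the covering radius of $L$ is less than $1$. Up to isomorphism there are finitely many Clifford-Euclidean orders, and for $n \geq 2$ they exist if and only if $n \leq 11$.
\end{theorem}

The first sentence extends to all dimensions a phenomenon found for $n = 3$ by Cohn \cite{Co} and Nica \cite{Ni}, and for $n = 4,5$ by Sheydvasser \cite{S20,S21}. The second then follows from Nebe's classification of lattices with small covering radius.

\subsection{Zaremba's Problem:}

Zaremba conjectured that every positive integer is the denominator of a reduced fraction whose partial quotients are bounded by an absolute constant. Bourgain and Kontorovich \cite{BK} proved this for almost all integers, and proofs for all integers appear in recent preprints of Shkredov \cite{Sh} and Zhang \cite{Zh}. We prove the corresponding statement for the twisted algorithm, with denominators measured by their norms. Our argument is independent of those papers.

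\begin{theorem}\label{Zaremba}
Let $\OO$ be a $\ddagger$-Euclidean order of a definite, rational quaternion algebra. There is a constant $M$ with the following property. For every integer $N \geq 1$ there are $a,b \in \OO$ with $\nrm(b) = N$, $a\OO + b\OO = \OO$ and $(ab^\ddagger)^\ddagger = ab^\ddagger$, such that the twisted Euclidean algorithm, run on $(a,b)$ with remainders of least norm, uses only quotients of norm at most $M$.
\end{theorem}

\section{Continued Fractions and Denominators:}\label{Denominators}

We start with the necessary conditions, which do not need the Eichler condition. Standard facts on maximal orders can be found in \cite{Re}. A \emph{finite continued fraction} for $x \in J$ is a sequence $q_0, \dots, q_k \in \Lambda$ such that
\begin{equation}\label{CF}
x_0 = x, \qquad x_{j+1} = (x_j - q_j)^{-1} \quad (0 \leq j < k), \qquad x_k = q_k.
\end{equation}
All of the $x_j$ lie in $J$. The \emph{denominator} of $x$ is the left ideal $\dd(x) = \{c \in \OO \mid cx \in \OO\}$.

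\begin{lemma}\label{Chains}
If $\OO$ has a stathm, then every $x \in J$ has a finite continued fraction. For any finite continued fraction, $\dd(x) = \OO b$ with $b = x_k \cdots x_1$, and $bx\OO + b\OO = \OO$.
\end{lemma}

\begin{proof}
Write $x = b^{-1}a$ with $b$ a positive integer and $a \in \Lambda$. Division gives a remainder $r = b(x - q_0)$. If $r \neq 0$, then $r^{-1}b = x_1 \in J$, so we can divide $b$ by $r$. The stathm decreases at each step, so the process stops.

For the second claim, note that $\dd(y - q) = \dd(y)$ for $q \in \Lambda$, and that $\dd(y^{-1}) = \dd(y)y$. Hence $\dd(x_j) = \dd(x_{j+1})x_{j+1}$, and $\dd(x_k) = \OO$. Starting from the pair $(bx,b)$ with $b = x_k \cdots x_1$, the successive remainders are $x_k \cdots x_2, \ \dots, \ x_k, \ 1$. So the pair generates $\OO$.
\end{proof}

Now let $\OO$ be maximal, and let $\pp$ be a prime of $K$. The completions $J_\pp$ and $\Lambda_\pp$ come in two types.

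Call $\pp$ \emph{linear} if the setting is untwisted or $\pp$ splits in $E$. In the latter case $\sigma$ interchanges the two factors of $A \otimes_K K_\pp$, and we project onto one of them. Then
\[
J_\pp = \Mat(m,D), \qquad \Lambda_\pp = \Mat(m,\Delta),
\]
where $D$ is a central division algebra over $K_\pp$ of some degree $e$, $me = d$, and $\Delta$ is the maximal order of $D$. A uniformizer $\Pi$ of $\Delta$ has $v_\pp(\nrm(\Pi)) = 1$, and $\nrm(\Delta^\times) = \oo_\pp^\times$.

Otherwise, call $\pp$ \emph{Hermitian}. Then $E_\pp$ is a field; let $R$ be its ring of integers and $\varpi$ a uniformizer. An algebra over $E_\pp$ with an involution of the second kind is split. So we may write $\OO_\pp = \Mat(d,R)$ and $\sigma(X) = HX^*H^{-1}$, where $*$ is the conjugate transpose and $H = H^*$ is determined up to $K_\pp^\times$. Since $\OO_\pp$ is closed under $\sigma$, we have $H \in \varpi^i GL(d,R)$ for some $i$. By scaling we arrange that $i = 0$, unless $\pp$ ramifies and $i$ is odd. This is the \emph{skew} case, and there we arrange that $i = 1$. It forces $d$ to be even, because $\det H \in K_\pp$. The map $X \mapsto XH$ identifies $J_\pp$ with the Hermitian matrices. If $\pp$ is not skew, it identifies $\Lambda_\pp$ with the integral ones, and $\nrm$ with a unit multiple of the determinant.

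\begin{lemma}\label{Necessary}
If the maximal order $\OO$ has a stathm, then $C$ is trivial and no prime is skew.
\end{lemma}

\begin{proof}
Fix $\pp$, and define $x_\pp \in J_\pp$ as follows. If $\pp$ is linear, let $x_\pp = \operatorname{diag}(\Pi^{-1},0,\dots,0)$. If $\pp$ is Hermitian and not skew, let $x_\pp H = \operatorname{diag}(\pi^{-1},0,\dots,0)$, with $\pi$ a uniformizer of $K_\pp$. If $\pp$ is skew, let $x_\pp H = \operatorname{diag}(1,0,\dots,0)$. Choose $x \in J$ that is congruent to $x_\pp$ modulo $\Lambda_\pp$ and integral at all other primes.

In the first two cases the reduced norm of $\dd(x)$ is the extension of $\pp$ to $E$. In the third it is the ramified prime of $E$ above $\pp$. By Lemma \ref{Chains}, this ideal is generated by $\nrm(x_1) \cdots \nrm(x_k)$, which is a positive element of $K$. So the third case cannot occur, and $\pp$ has a positive generator.
\end{proof}

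\section{Reduced Norms on a Residue Class:}

In this section $\OO$ is maximal and has no skew primes. We shall find reduced norms taken on a class $x + \Lambda$, first locally and then globally. For $x \in J_\pp$, put
\[
\Val_\pp(x) = \{\nrm(x - q) \mid q \in \Lambda_\pp\} \setminus \{0\}.
\]
This set is open in $K_\pp^\times$. Indeed, $x + \Lambda_\pp$ is open and $\nrm(\lambda y) = \lambda^d \nrm(y)$ for $\lambda \in K_\pp$.

Let $s$ be the size of the matrices in $J_\pp$, so that $s = m$ or $s = d$. For linear $\pp$ we may change coordinates by $y \mapsto gyh$ with $g,h \in GL(m,\Delta)$. For Hermitian $\pp$ we may use $Y \mapsto gYg^*$ with $g \in GL(d,R)$. These maps preserve $\Lambda_\pp$ and multiply $\nrm$ by a unit. They bring $x$ to a block diagonal form
\[
x = x' \oplus x'',
\]
where $x''$ is integral and $x'$ is a sum of blocks, each a negative power of a uniformizer times an invertible integral matrix. For linear $\pp$ this is the Smith normal form, and $x' = \operatorname{diag}(\Pi^{-k_1},\dots,\Pi^{-k_r})$ with all $k_i \geq 1$. For Hermitian $\pp$, consider the entries of least valuation, as long as that valuation is negative. If one is on the diagonal, take it as a block. If not, take the principal $2 \times 2$ block containing one. Clear the rows and columns of the block, and repeat.

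Let $r$ be the size of $x'$. Let $t_\pp \in \Val_\pp(x)$ be the reduced norm of the element with coordinates $x' \oplus 1$, and put $\ell_\pp = -v_\pp(t_\pp)$. Then $\ell_\pp = 0$ if $x \in \Lambda_\pp$, and $\ell_\pp \geq 1$ otherwise. Moreover $\ell_\pp \geq r$ unless $\pp$ ramifies in $E$, and $\ell_\pp = \sum k_i$ for linear $\pp$.

\begin{lemma}\label{Local}
With this notation, the following hold.
\begin{enumerate}
\item If $r < s$, then $\Val_\pp(x)$ contains every $t \neq 0$ with $v_\pp(t) \geq -\ell_\pp$. In particular, if $x \in \Lambda_\pp$, it contains $\oo_\pp \setminus \{0\}$.
\item If $\pp$ is linear, $r = s$ and $k = \min k_i$, then $\Val_\pp(x) = t_\pp(1 + \pp^{\lceil k/e \rceil}\oo_\pp)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case we can replace $x''$ by any integral diagonal matrix. The reduced norms of these cover $\oo_\pp$.

In the second case $x - q = x(1 - z)$ with $z \in x^{-1}\Lambda_\pp \subset \Pi^k\Mat(m,\Delta)$. Put $c = \lceil k/e \rceil$. Since $z^e \in \pp^k \Mat(m,\Delta)$, the eigenvalues of $z$ have valuation at least $k/e$. So $\nrm(1 - z) \equiv 1 \pmod{\pp^c}$. Conversely, $z$ can be any element of $\pp^c\Delta$ placed in a diagonal position where $k_i = k$. The algebra $D$ contains an unramified extension of $K_\pp$ of degree $e$, and its norm maps the units congruent to $1$ modulo $\pp^c$ onto $1 + \pp^c\oo_\pp$.
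\end{proof}

To pass to $K$ we use three standard results. The first two are Theorems 6.4 and 7.12 of \cite{PR}, and the third is due to Borovoi \cite{Bo}. Let $G$ be a simply connected semisimple group over $K$, and let $\mathbb{A}_f$ be the finite adeles of $K$.
\begin{enumerate}
\item $H^1(K_\pp,G)$ is trivial for every prime $\pp$.
\item If $G$ is almost $K$-simple and $G(K \otimes \RR)$ is non-compact, then $G(K)$ is dense in $G(\mathbb{A}_f)$.
\item A homogeneous space of $G$ whose geometric stabilizers are trivial, or connected and semisimple, has a $K$-point if it has a point over every completion of $K$.
\end{enumerate}

\begin{lemma}\label{Global}
Suppose that $A$ satisfies the Eichler condition. Let $x \in J$, and let $t \in K^\times$ be positive and lie in $\Val_\pp(x)$ for every $\pp$. Then $\nrm(x - q) = t$ for some $q \in \Lambda$.
\end{lemma}

\begin{proof}
Let $X \subset J$ be the variety $\nrm(y) = t$, and let $G$ be the group of elements of $A$ of reduced norm $1$, viewed over $K$. In the untwisted setting $G$ acts simply transitively on $X$ by left multiplication. In the twisted setting it acts by $y \mapsto gy\sigma(g)$. Over $\overline{K}$ this is the two-sided action of $SL(d) \times SL(d)$ on the matrices of determinant $t$. That action is transitive, with simply connected stabilizer $SL(d)$.

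By hypothesis $X$ has points at all primes. At an archimedean place, $J$ becomes a space of real, complex, complex Hermitian or quaternionic matrices. The reduced norm takes all non-zero values in the first three cases, and all values $t > 0$ in the last. So $X$ has a point $y_0$ over $K$, by (3).

By (1) applied to the stabilizer, $G(K_\pp)$ is transitive on $X(K_\pp)$. By Lang's theorem and Hensel's lemma, $G(\oo_\pp)$ is transitive on $X(\oo_\pp)$ for almost all $\pp$. Thus $X(\mathbb{A}_f) = G(\mathbb{A}_f)y_0$. By (2) and the Eichler condition, $X(K)$ is dense in $X(\mathbb{A}_f)$. It therefore meets the non-empty open set $\prod_\pp \left(X(K_\pp) \cap (x + \Lambda_\pp)\right)$, in a point of $x + \Lambda$.
\end{proof}

\section{Construction of the Stathm:}

We keep the assumptions of the last section, including the Eichler condition, and suppose that $C$ is trivial. Put $w_\pp = 2$ if $\pp$ ramifies in $E$. Also put $w_\pp = 2$ if $\pp$ is linear with $m = 1$ and the positive units do not surject onto $(\oo/\pp)^\times$. Put $w_\pp = 1$ for all other primes. As $d \geq 2$, only finitely many primes have weight $2$. Define a homomorphism
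\[
\nu: K^\times \rightarrow \ZZ, \qquad \nu(t) = \sum_\pp w_\pp v_\pp(t).
\]

\begin{theorem}\label{Division}
For every $x \in J \setminus \Lambda$ there is $q \in \Lambda$ with $\nu(\nrm(x - q)) < 0$.
\end{theorem}

\begin{proof}
Let $S$ be the finite, non-empty set of primes with $x \notin \Lambda_\pp$. Let $c$ be a positive generator of $\prod_{\pp \in S} \pp^{\ell_\pp}$. By Lemmas \ref{Local} and \ref{Global}, it is enough to find a positive $\alpha \in \oo$ with
\[
\nu(\alpha) < \nu(c) \qquad \text{and} \qquad \alpha/c \in \Val_\pp(x) \ \text{ for all } \pp \in S.
\]

Suppose first that $\nu(c) \geq 2$. For $\pp \in S$, the open set $c\,\Val_\pp(x)$ contains the unit $ct_\pp$. So the second condition holds on some invertible residue class modulo a power of $\prod_{\pp \in S} \pp$. By Dirichlet's theorem for ray class groups, that residue class contains positive generators of infinitely many prime ideals. Let $\alpha$ be such a generator for a prime of weight $1$. Then $\nu(\alpha) = 1 < \nu(c)$.

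Suppose next that $\nu(c) = 1$. Then $S = \{\pp\}$ and $\ell_\pp = w_\pp = 1$. In particular $\pp$ does not ramify in $E$, so $r = 1$. If $s \geq 2$, then $\alpha = 1$ works, by Lemma \ref{Local}(1). If $s = 1$, then $\Val_\pp(x) = t_\pp(1 + \pp\oo_\pp)$, by Lemma \ref{Local}(2). Since $w_\pp = 1$, there is a positive unit $\alpha \equiv ct_\pp \pmod \pp$, and it works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Twisted}]
Necessity is Lemma \ref{Necessary}. For sufficiency, put $\Phi(0) = 0$ and $\Phi(b) = 1 + \nu(N_{E/K}(\nrm(b)))$ for $b \neq 0$. Suppose that $x = b^{-1}a \in J$. If $x \in \Lambda$, take $q = x$. Otherwise take $q$ from Theorem \ref{Division}. Then
\[
\Phi(a - bq) = \Phi(b) + [E:K]\,\nu(\nrm(x - q)) < \Phi(b). \qedhere
\]
\end{proof}

\begin{corollary}\label{Odd}
In the twisted setting, let $d$ be odd. Then $A$ has a maximal order closed under $\sigma$, and any such order is $\sigma$-Euclidean if and only if $K$ has class number $1$. In particular, every quadratic field $E$ is the center of a cubic division algebra with a $\sigma$-Euclidean order whose class number is that of $E$.
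\end{corollary}

\begin{proof}
Any order closed under $\sigma$ is maximal at almost all primes, so existence is a local question. At a linear prime, take a maximal order of one factor together with its image under $\sigma$. At a Hermitian prime, forms of given rank are classified by their determinants modulo norms. As $d$ is odd, every form is therefore similar to the standard one, which has a unimodular lattice.

For odd $d$ there are no skew primes and no ramified real places. So $C$ is the class group of $K$, and Theorem \ref{Twisted} gives the criterion. By Eichler's theorem \cite{Re}, $\OO$ has the same class number as $E$. Finally, for a quadratic field $E$, the algebra with invariants $1/3$ and $-1/3$ at two conjugate primes, and $0$ elsewhere, has trivial corestriction to $\QQ$. It therefore has an involution of the second kind.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
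If $\OO$ is Euclidean, then every right ideal is principal. An order $\OO' \supset \OO$ is then of the form $h\OO$, so it lies in the left order $h\OO h^{-1}$ of $h\OO$. Comparing discriminants gives $\OO' = \OO$. Thus $\OO$ is maximal, with class number $1$.

Conversely, suppose that $\OO$ is maximal with class number $1$. Every prime of $K$ is the reduced norm of a maximal right ideal, so $C$ is trivial. The computation in the proof of Theorem \ref{Twisted} shows that $\Phi$ is a stathm.

For minimality we adapt the commutative argument (see \cite{Le}). The pointwise minimum $\theta$ of all $\NN$-valued stathms is a stathm, and $\theta \leq \Phi$. It vanishes only at $0$, and $\theta(b) = 1$ only if $b$ is a unit. The function $b \mapsto \min_{u \in \OO^\times} \theta(bu)$ is also a stathm, so $\theta(b)$ depends only on $b\OO$. A non-zero element of $b\OO$ that minimizes $\theta$ generates $b\OO$. Hence $\theta(bc) \geq \theta(b)$ for all $c \neq 0$. For fixed $b \neq 0$, the function $c \mapsto \theta(bc) - \theta(b) + 1$, extended by $0$ at $0$, is therefore an $\NN$-valued stathm. This gives
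\[
\theta(bc) - 1 \geq (\theta(b) - 1) + (\theta(c) - 1).
\]

Every non-zero non-unit is a product of generators of maximal right ideals. So it remains to show that $\theta(b) \geq 1 + w_\pp$ when $\nrm(b)\oo = \pp$. This is clear if $w_\pp = 1$. If $w_\pp = 2$, then $b\OO$ is the two-sided prime above $\pp$, and $\nrm$ induces the norm map from the field $\OO/b\OO$ onto $\oo/\pp$. The reduced norm of a unit is a positive unit. So some non-zero class modulo $b\OO$ contains no unit, and $\theta(b) \geq 3$.
\end{proof}

\section{Division with Respect to the Norm:}

We stay in the untwisted setting, and write $m_\pp$ and $e_\pp$ for the local invariants $m$ and $e$. Lemma \ref{Local} reduces the norm-Euclidean property to a statement about $K$.

\begin{theorem}\label{NormCriterion}
Suppose that $A$ satisfies the Eichler condition. A maximal order $\OO$ is norm-Euclidean if and only if $C$ is trivial and the following holds. For every finite, non-empty set $T$ of primes and all integers $k_\pp \geq 1$, every invertible class modulo $\mathfrak{c} = \prod_{\pp \in T} \pp^{\lceil k_\pp/e_\pp \rceil}$ contains a positive $\alpha \in \oo$ with
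\[
|N_{K/\QQ}(\alpha)| < \prod_{\pp \in T} N(\pp)^{m_\pp k_\pp}.
\]
\end{theorem}

\begin{proof}
Assume the conditions, and let $x \in A \setminus \OO$. Define $S$ and $c$ as in the proof of Theorem \ref{Division}. Let $T \subset S$ be the set of primes at which $r = s$, and let $k_\pp$ be the least exponent in the normal form there. Then $\ell_\pp \geq m_\pp k_\pp$ for $\pp \in T$. If $T$ is empty, take $\alpha = 1$. Otherwise take $\alpha$ as in the statement, in the class of $(ct_\pp)_{\pp \in T}$. By Lemmas \ref{Local} and \ref{Global}, $\alpha/c = \nrm(x - q)$ for some $q \in \OO$, and $|N_{K/\QQ}(\alpha/c)| < 1$.

Conversely, let $\OO$ be norm-Euclidean. Then $C$ is trivial by Lemma \ref{Necessary}. Given $T$, the $k_\pp$ and a class modulo $\mathfrak{c}$, let $c$ be a positive generator of $\prod_{\pp \in T} \pp^{m_\pp k_\pp}$. Choose $u_\pp \in \OO_\pp^\times$ so that $c \cdot \nrm(\Pi^{-k_\pp}u_\pp)$ lies in the given class at $\pp$. Choose $x \in A$ congruent to $\Pi^{-k_\pp}u_\pp$ modulo $\OO_\pp$ for $\pp \in T$, and integral elsewhere. There is $q \in \OO$ with $|N_{K/\QQ}(\nrm(x - q))| < 1$. By Lemma \ref{Local}(2), $\alpha = c \cdot \nrm(x - q)$ has the required properties.
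\end{proof}

\begin{proof}[Proof of Theorem \ref{Centers}]
One direction is Lemma \ref{Necessary}. For the other, let $K$ have class number $1$. Since $\oo$ has a bounded fundamental domain in $K \otimes \RR$ and all ideals are principal, there is a constant $\kappa$ such that every class modulo any $\mathfrak{c}$ contains an element of norm at most $\kappa N(\mathfrak{c})$ in absolute value.

Choose odd primes $l_1 < l_2$ with $2^{l_1 - 1} > \kappa$. Let $A$ have invariants $1/l_1$, $-1/l_1$, $1/l_2$, $-1/l_2$ at four primes of $K$, and $0$ elsewhere. It is a division algebra of degree $l_1l_2$, every element of $K^\times$ is positive, and $m_\pp \geq l_1$ for all $\pp$. Hence
\[
\prod_{\pp \in T} N(\pp)^{m_\pp k_\pp} \geq 2^{l_1 - 1}N(\mathfrak{c}) > \kappa N(\mathfrak{c}),
\]
and Theorem \ref{NormCriterion} applies.
\end{proof}

\section{Clifford Orders and the Farey Graph:}\label{Farey}

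Now let $\OO$ be an order of a definite Clifford algebra, and let $L = \OO \cap V$. Put $B(x,y) = Q(x + y) - Q(x) - Q(y)$ and $|x| = \sqrt{Q(x)}$. Every vector satisfies $x^2 = B(x,1)x - Q(x)$, so $Q$ takes integer values on $L$. The conjugate $\overline{x} = B(x,1) - x$ preserves $L$, and $x^{-1} = \overline{x}/Q(x)$. Finite continued fractions are defined by \eqref{CF}. The first part of the proof of Lemma \ref{Chains} applies unchanged, since every remainder is a product of vectors.

Give $\ZZ \oplus L \oplus \ZZ$ the Lorentzian bilinear form
\[
\langle (N,a,m), (N',a',m') \rangle = Nm' + N'm - B(a,a').
\]
For $x \in V$, let $\den(x)$ be the least integer $N \geq 1$ such that $Nx \in L$ and $NQ(x) \in \ZZ$. We identify $x$ with $(N, Nx, NQ(x))$, and $\infty$ with $(0,0,1)$. Then $V \cup \{\infty\}$ is the set of primitive isotropic vectors in one half of the light cone, and
\begin{equation}\label{Pairing}
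\langle x,y \rangle = \den(x)\den(y)Q(x - y), \qquad \langle x,\infty \rangle = \den(x).
\end{equation}
Translation by $q \in L$ is induced by the isometry $(N,a,m) \mapsto (N, a + Nq, m + B(a,q) + NQ(q))$. Inversion is induced by $(N,a,m) \mapsto (m,\overline{a},N)$. In particular,
\begin{equation}\label{Den}
\den(x - q) = \den(x), \qquad \den(x^{-1}) = Q(x)\den(x).
\end{equation}
By \eqref{Pairing}, Ptolemy's inequality for four points of $V \cup \{\infty\}$ reads
\begin{equation}\label{Ptolemy}
\sqrt{\langle x,y \rangle \langle z,w \rangle} \leq \sqrt{\langle x,z \rangle \langle y,w \rangle} + \sqrt{\langle x,w \rangle \langle y,z \rangle}.
\end{equation}

The \emph{Farey graph} has vertex set $V \cup \{\infty\}$, with an edge between $x$ and $y$ when $\langle x,y \rangle = 1$. The neighbors of $\infty$ are the points of $L$. The component of $\infty$ contains $0$, so it is preserved by the translations and by inversion. It therefore contains every finite continued fraction. The next lemma is proved by peak reduction, of the kind familiar from Coxeter groups.

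\begin{lemma}\label{Peak}
If $x \in V$ and $Q(x - q) \geq 1$ for all $q \in L$, then no path in the Farey graph joins $\infty$ to $x$.
\end{lemma}

\begin{proof}
Put $h(y) = \langle x,y \rangle$. On vertices this is a non-negative integer, which vanishes only at $x$. By \eqref{Pairing}, every neighbor $q$ of $\infty$ has $h(q) \geq h(\infty) > 0$.

Suppose that there is a path from $\infty$ to $x$. Choose one for which the maximum $h_0$ of $h$ is least, and then one on which $h_0$ is attained as few times as possible. Let $v$ be the last vertex of the path with $h(v) = h_0$. It is neither the first vertex nor the last. Its predecessor $u$ and successor $u'$ satisfy $h(u) \leq h_0$ and $h(u') < h_0$. By \eqref{Ptolemy},
\[
\sqrt{\langle u,u' \rangle h_0} \leq \sqrt{h(u)} + \sqrt{h(u')} < 2\sqrt{h_0},
\]
so $\langle u,u' \rangle \in \{0,1,2,3\}$.

If it is $0$, then $u = u'$, and we delete $v$ and $u'$. If it is $1$, we delete $v$. If it is $2$, we replace $v$ by $u + u' - v$. If it is $3$, we replace $v$ by the three vertices
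\[
2u + u' - 2v, \qquad 2u + 2u' - 3v, \qquad u + 2u' - 2v.
\]
Expanding the pairings shows that the new vectors are isotropic, and that consecutive vectors in the new sequence pair to $1$. So they are primitive, they lie in the correct half of the cone, and they form a path. By linearity, $h < h_0$ at each new vertex. This contradicts the choice of the path.
\end{proof}

We need the following classification, due to Nebe \cite{Ne} and completed by Clark and Jagy \cite{CJ}. For its last assertion see also \cite{He}.

\begin{theorem}[See \cite{Ne,CJ}]\label{Nebe}
Up to isometry, only finitely many lattices with a positive definite, integer-valued form $Q$ have covering radius less than $1$. They all have rank at most $10$. Each is maximal and is the only class in its genus.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Clifford}]
The covering radius is attained at a vertex of a Voronoi cell, which is a rational point. If it is at least $1$, then by Lemma \ref{Peak} that point has no finite continued fraction. So $\OO$ has no stathm.

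If it is less than $1$, let $\Phi(b) \in \NN$ be the absolute value of the determinant of left multiplication by $b$ on $\OO$. This function is multiplicative, and on vectors it is a fixed positive power of $Q$. So it is a stathm.

By Theorem \ref{Nebe} there are finitely many possible pairs $(L,1)$, and all have $n \leq 11$. The pair determines the algebra. The subring generated by $L$ is an order, and it lies in only finitely many orders. This proves finiteness.

For existence, take $L$ to be one of the root lattices
\[
A_1, \ A_2, \ A_3, \ D_4, \ D_5, \ E_6, \ E_7, \ E_8, \ E_8 \oplus A_1, \ E_8 \oplus A_2,
\]
scaled so that roots have $Q = 1$, and let a root play the role of $1$. The squared covering radii are $\frac14, \frac13, \frac12, \frac12, \frac58, \frac23, \frac34, \frac12, \frac34, \frac56$. Extend $1$ to a basis of $L$. By the quadratic relation and its polarization, the ordered square-free monomials in the other basis vectors span a ring. They are a basis of the Clifford algebra, so this ring is an order that meets $V$ in $L$.
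\end{proof}

\section{Bounded Quotients:}

Let $\OO$ be as in Theorem \ref{Zaremba}. We keep the notation of Section \ref{Farey}, with $\dim V = 3$ and $Q = \nrm$. By Theorem \ref{Clifford}, $L$ has covering radius $\mu < 1$. We shall place $b^{-1}a$ very close to a rational sphere that has no rational points. That points on such spheres are badly approximable is a known observation; see, for example, \cite{Hi}.

\begin{lemma}\label{Sphere}
There are constants $c, c' > 0$ such that for every $N \geq 1$ there is $x \in V$ with $\den(x) = N$, $|x| \leq c'$, and
\[
\den(y)\langle x,y \rangle \geq cN \qquad \text{for all } y \in V \setminus \{x\}.
\]
\end{lemma}

\begin{proof}
Let $P$ be the finite set of primes at which the ternary form $Q$ is anisotropic. As $Q$ is definite, $P$ is non-empty by Hilbert reciprocity. For $p \in P$, the form represents every square class of $\QQ_p^\times$ except one, which we call $\beta_p$. Fix an integer $\rho > 0$ that lies in $\beta_p$ for some $p \in P$. Then $Q(y) \neq \rho$ for all $y \in V$. Put $k_0 = 8\prod_{p \in P} p$.

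The $p$-adic units meet at least two square classes. So, given $N$, we can choose $m = \rho N + k$ with $1 \leq k \leq k_0$ such that, for each $p \in P$, $m$ is a $p$-adic unit and $Nm \notin \beta_p$. The lattice $L$ is maximal by Theorem \ref{Nebe}. For $p \in P$ it follows that $L_p = \{y \in V_p \mid Q(y) \in \ZZ_p\}$, so $L_p$ represents $Nm$. For $p \notin P$ it follows that $L_p$ contains a hyperbolic plane, so $L_p$ represents $Nm$ primitively. By the theorems of Hasse--Minkowski and Witt, some lattice in the genus of $L$ represents $Nm$ by a vector that is primitive at all $p \notin P$. The genus has one class, so there is such a vector $z \in L$.

The triple $(N,z,m)$ is isotropic and primitive. Hence $x = z/N$ has $\den(x) = N$ and $Q(x) = \rho + k/N$. We may take $c' = \sqrt{\rho + k_0}$.

Let $y \neq x$ and $N' = \den(y)$. If $N' \geq N/(2k_0)$, then $N'\langle x,y \rangle \geq N/(2k_0)$, because $\langle x,y \rangle$ is a positive integer. Suppose instead that $N' < N/(2k_0)$. Since $N'(Q(y) - \rho)$ is a non-zero integer,
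\[
|Q(y) - Q(x)| \geq \frac{1}{N'} - \frac{k_0}{N} \geq \frac{1}{2N'}.
\]
The left side is at most $|x - y|(2c' + |x - y|)$. So $N'|x - y| \geq 1/(4c' + 2)$. By \eqref{Pairing}, $N'\langle x,y \rangle \geq N/(4c' + 2)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Zaremba}]
Take $x$ from Lemma \ref{Sphere}. Expand it as in \eqref{CF}, with $q_j$ a point of $L$ nearest to $x_j$; this is what it means to take remainders of least norm. Put $N_j = \den(x_j)$. By \eqref{Den},
\[
N_{j+1} = N_j/Q(x_{j+1}) \leq \mu^2 N_j,
\]
so the expansion ends with some $x_k \in L$, where $N_k = 1$. Put $b = x_k \cdots x_1$ and $a = bx$. Then $\nrm(b) = N$. By the second part of Lemma \ref{Chains}, whose proof applies here as well, $a,b \in \OO$ and $a\OO + b\OO = \OO$. Also $ab^\ddagger = bxb^\ddagger$ is fixed by $\ddagger$. The quotients of the algorithm on $(a,b)$ are the $q_j$.

For $0 \leq j < k$, let $g_j$ be the composition of translations and inversions in \eqref{CF} that takes $x$ to $x_{j+1}$. Put $y_j = g_j^{-1}(\infty)$ and $y_{-1} = \infty$, and let $D_j = \langle y_j,\infty \rangle$. Since $g_j$ is an isometry, we have
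\[
\langle x,y_j \rangle = N_{j+1}, \qquad \langle y_{j-1},y_j \rangle = 1.
\]
As $0 < N_{j+1} < N$, the point $y_j$ is neither $x$ nor $\infty$. Inequality \eqref{Ptolemy} for $x, y_{j-1}, y_j, \infty$ gives
\[
\sqrt{N_jD_j} \leq \sqrt{N_{j+1}D_{j-1}} + \sqrt{N}.
\]
Thus $s_j = \sqrt{N_jD_j/N}$ satisfies $s_0 = 1$ and $s_j \leq \mu^2s_{j-1} + 1$, whence $s_j \leq (1 - \mu^2)^{-1}$. By Lemma \ref{Sphere},
\[
c \leq \frac{D_jN_{j+1}}{N} = \frac{s_j^2}{Q(x_{j+1})}.
\]
So $x_1, \dots, x_k$ are bounded independently of $N$, as is $x_0$. Since $|q_j - x_j| < 1$, the same is true of the quotients.
\end{proof}

\section{Open Problems and Counter-Examples:}

We end with what the results above do not settle.

\begin{problem}
Which of the finitely many totally definite maximal orders of class number $1$ are Euclidean?
\end{problem}

\begin{remark}
The Eichler condition cannot be dropped from Theorem \ref{Main}: the definite, rational maximal orders of discriminant $7$ and $13$ are principal but not Euclidean. Centers of small degree are studied in \cite{CCL13}. Our method fails here because Lemma \ref{Global} does.
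\end{remark}

\begin{problem}
Given a field $K$ of class number $1$, what is the least degree of a non-commutative division algebra with center $K$ and a norm-Euclidean maximal order?
\end{problem}

\begin{remark}
It can exceed $2$. In $K = \QQ(\sqrt{-163})$ the prime $2$ is inert, and every element congruent to $(1 + \sqrt{-163})/2$ modulo $2$ has norm at least $41 > 4^2$. By Theorem \ref{NormCriterion}, no maximal order of a quaternion division algebra over $K$ is norm-Euclidean. By Theorem \ref{Main}, all of them are Euclidean, although the center is not.
\end{remark}

\begin{problem}
Does Theorem \ref{Zaremba} remain true if the denominator $b$ itself is prescribed, and not just its norm?
\end{problem}

\end{document}
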